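\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,fullpage,mathpazo}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{The Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbf P}
\newcommand{\SG}{\mathfrak S}
\newcommand{\conic}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\pascal}[6]{\left\{\begin{array}{ccc} #1 & #2 & #3\\ #4 & #5 & #6 \end{array}\right\}}
\newcommand{\pascarray}[6]{\left[\begin{array}{ccc} #1 & #2 & #3\\ #4 & #5 & #6 \end{array}\right]}
\begin{document}

\title[Optimal reconstruction from Pascals]{On optimal reconstruction from Pascal lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\parbox{16cm}{\small
{\sc Abstract:} Abdesselam and Chipalkatti showed that six general points on a given conic are rational functions of four particular lines among their sixty Pascals. We prove that no three Pascals suffice, that any seventeen do, and that exactly fifteen sets of sixteen fail. We also remove the hypothesis that the conic is given. For every $n\ge 6$, the least number of Pascals needed to reconstruct $n$ general points is $\lfloor n/2\rfloor+1$ if the conic is given, and $\lfloor n/2\rfloor+3$ if it is not. These results hold in every characteristic.}

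\bigskip

\tableofcontents

\section{Introduction}

The object of this paper is to find out how many Pascal lines are needed to recover a collection of points on a conic. We first fix the notation.

\subsection{}
Let $\conic$ be a nonsingular conic in $\P^2$. An array $\pascarray{A}{B}{C}{F}{E}{D}$ of six distinct points of $\conic$ has three \emph{cross-hair points}
\[ AE\cap BF,\qquad AD\cap CF,\qquad BD\cap CE, \]
one for each pair of columns. By Pascal's theorem they lie on a line, the \emph{Pascal} of the array, which is written $\pascal{A}{B}{C}{F}{E}{D}$.

We identify arrays which differ by a permutation of the rows or of the columns. An array is then the same thing as a hexagon, whose sides are the six chords displayed above. Thus six points have sixty Pascals. By the Pascals of $n$ points we mean those of all the six-element subsets. For the classical theory, see \cite{ConwayRyba} and \cite[Notes]{Salmon}.

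\subsection{}
Suppose that $\conic$ is given and that the characteristic is not $2$ or $3$. Abdesselam and Chipalkatti \cite{AC} proved that a general sextuple is a rational function of the four lines
\begin{equation}\label{four}
\begin{aligned}
\ell_1&=\pascal{A}{D}{B}{E}{C}{F}, &\qquad \ell_2&=\pascal{A}{C}{F}{E}{D}{B},\\
\ell_3&=\pascal{A}{D}{F}{E}{C}{B}, & \ell_*&=\pascal{A}{B}{C}{F}{D}{E}.
\end{aligned}
\end{equation}
They asked whether three Pascals can ever suffice, and which other sets allow a reconstruction. They also asked for a synthetic construction, and for a theorem in characteristics $2$ and $3$.

\begin{Theorem*}[Preliminary Form]\rm
In any characteristic, a general sextuple on a given conic can be reconstructed from four suitable Pascals, but never from three. It can be reconstructed from any seventeen Pascals, but not from every set of sixteen. If the conic is not given, then the sextuple and the conic can be reconstructed from six suitable Pascals, but never from five.
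\end{Theorem*}

The reconstructions from four and from six Pascals will be synthetic. The first of them uses the lines (\ref{four}).

\subsection{}
Let $k$ be any field, and let $\conic$ be the conic $z_1^2=z_0z_2$. Choose $n$ independent variables $a,b,c,\dots$, and put
\[ A=[1,a,a^2],\quad B=[1,b,b^2],\quad\dots,\qquad \EE=k(a,b,c,\dots). \]
For a set $X$ of Pascals of these points, let $\EE_X\subseteq\EE$ be the field generated over $k$ by the ratios of the coordinates of each line in $X$. As in \cite{AC}, the set $X$ is called \emph{adequate} if $\EE_X=\EE$.

To treat an unknown conic, consider the variety which parametrises a nonsingular conic together with $n$ distinct points on it. It is irreducible of dimension $n+5$. We call $X$ \emph{strongly adequate} if the corresponding ratios generate the function field of this variety.

For $n=6$, the group $\SG_6$ permutes the points and their Pascals. If $\sigma$ is one of the fifteen products of three disjoint transpositions, let $\Omega_\sigma$ denote the set of Pascals fixed by $\sigma$. We will see that it has sixteen elements.

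\begin{Theorem*}[Refined Form]\rm
Let $k$ be any field, and let $n\ge 6$.
\begin{enumerate}
\item The least size of an adequate set is $\lfloor n/2\rfloor+1$. For $n=6$, the set (\ref{four}) is adequate.
\item The least size of a strongly adequate set is $\lfloor n/2\rfloor+3$.
\item Let $n=6$ and $|X|\ge 16$. Then $X$ is adequate unless it is one of the fifteen sets $\Omega_\sigma$, in which case $[\EE:\EE_X]=2$.
\end{enumerate}
\end{Theorem*}

For $n=6$, this decides the adequacy of every set with at most three or at least sixteen elements. We do not obtain a classification for the sizes in between. The natural guess is that four or more Pascals are adequate unless some nontrivial permutation fixes each of them. This guess is disproved in section~\ref{section.hidden}.

\subsection{An overview of the proof}
Two Pascals with a common cross-hair point determine that point, and two cross-hair points on a chord determine that chord. Moreover, the three diagonal points of an inscribed quadrangle are related by the polarity of the conic. All of our reconstructions come from these three facts.

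For part (3), we show that the unordered sextuple can be recovered once the diagonal points of two quadrangles are known. A counting argument shows that any sixteen Pascals supply either this information, or else three chords which cover the sextuple. Galois theory then finishes the proof.

The lower bounds are dimension counts, except in part (1) for even $n$. In that case we transfer the problem to a conic without rational points, which forces the degree of the relevant map to be even.

\subsection{Earlier work}
Chipalkatti \cite{ChEnum} has tabulated the number of sextuples with three prescribed Pascals, for all $77$ types of triples, by machine computations over several large prime fields. No entry of his table is $1$, which already indicates that no triple is adequate. Proposition~\ref{prop.parity} proves this without computation, and explains why all his entries are even. It rests on the simplest case of Springer's theorem \cite{Springer}. Quadrics without real points are used in a related way by Koll\'ar \cite{Kollar}.

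A problem with an unknown conic is studied in \cite{ChDes}, where a general Desargues configuration of ten Pascals is shown to come from six sextuples. The figure in section~\ref{section.noconic} is a known form of Kirkman's theorem (see \cite{Bogomolny}, where it is attributed to V.~Nikolin), which we read backwards. The involutions of section~\ref{section.inv} are classical; they are applied to Pascals in \cite{ChCoin}.

\section{Involutions on the conic}\label{section.inv}

\subsection{}
Fix a set $X$ of Pascals. A point or a line will be called \emph{known} if it is rational over $\EE_X$. Joins of distinct known points and intersections of distinct known lines are known. If a chord and one of its endpoints are known, then so is the other endpoint.

\subsection{}
The chord joining the points with parameters $x,y$ has coordinates $\langle xy,-x-y,1\rangle$. It passes through $P=[p_0,p_1,p_2]$ exactly when
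\[ p_0\,xy-p_1(x+y)+p_2=0. \]
If $P\notin\conic$, this says that $y=\iota_P(x)$, where $\iota_P$ is the projectivity of $\conic$ given by the invertible matrix
\[ M_P=\left(\begin{array}{cc}p_1&-p_2\\ p_0&-p_1\end{array}\right). \]
The \emph{polar} of $P$ is the line $\langle p_2,-2p_1,p_0\rangle$. It is defined whenever $M_P$ is not a scalar matrix. The exception can occur only in characteristic $2$.

A \emph{tetrad} is a set of four of our $n$ points. The \emph{diagonal points} of the tetrad $ABCD$ are $AB\cap CD$, $AC\cap BD$ and $AD\cap BC$. None of them lies on $\conic$. Every cross-hair point is a diagonal point.

\begin{Lemma}\label{lemma.klein}\rm
Let $P,Q,R$ be the diagonal points of a tetrad. Then $M_R$ is proportional to $M_PM_Q$. The polar of $P$ is defined and passes through $Q$.
\end{Lemma}

\proof The projectivities $\iota_P,\iota_Q,\iota_R$ induce the three double transpositions of the tetrad. Hence $M_P$ is not scalar. A projectivity is determined by its effect on three points, so $\iota_P\iota_Q=\iota_R$. Since $M_R$ has trace zero, so does $M_PM_Q$. This says that $p_2q_0-2p_1q_1+p_0q_2=0$. \qed

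\begin{Lemma}\label{lemma.complete}\rm
A Pascal is different from each side of its hexagon. The six points of an array are rational functions of its Pascal, the two points of one column, and one point from each of the other columns.
\end{Lemma}

\proof Let $\ell=\pascal{A}{B}{C}{F}{E}{D}$. It contains $AD\cap CF$, which is not on $BF$. Hence $\ell\ne BF$, and likewise for the other sides.

Suppose that $\ell,A,F,B$ are given. The chord $AE$ is the join of $A$ and $\ell\cap BF$, and this gives $E$. In the same way $E$ gives $B$, and either of $C,D$ gives the other. \qed

\medskip

In particular, a Pascal and five of its points determine the sixth. Over the complex numbers, the second assertion below is due to Pedoe \cite{Pedoe}. We need it in all characteristics.

\begin{Lemma}\label{lemma.distinct}\rm
The $3\binom n4$ diagonal points are distinct. Different arrays have different Pascals.
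\end{Lemma}

\proof Say that a point or a line \emph{involves} a variable if it is not rational over the field generated by the other $n-1$ variables. The point $P=AB\cap CD$ involves $a$, because $a=\iota_P(b)$. By symmetry it involves exactly $a,b,c,d$. Thus $P$ determines its tetrad, and then $\iota_P$ determines the pair of chords.

By Lemma~\ref{lemma.complete}, a Pascal involves exactly the six variables of its array. If $a$ is one of them, then the Pascal contains at most one point which does not involve $a$. The cross-hair point of the two columns not containing $A$ is such a point. Hence the line determines its three cross-hair points, and so it determines the six sides of its hexagon. \qed

\medskip

We will call a tetrad \emph{resolved} if its three diagonal points are known.

\begin{Lemma}\label{lemma.resolve}\rm
Suppose that a diagonal point $P$ of a tetrad is known, and that another diagonal point $Q$ of the same tetrad is a cross-hair point of some $\ell\in X$. Then the tetrad is resolved.
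\end{Lemma}

\proof The polar of $P$ involves at most four variables, and $\ell$ involves six. Hence these two known lines are distinct. By Lemma~\ref{lemma.klein} they meet in $Q$, and the product $M_PM_Q$ gives the third diagonal point. \qed

\subsection{}\label{section.generic}
When the conic is not given, we use the word `known' in the same way inside the larger function field. The generic conic becomes $\conic$ after a field extension and a change of coordinates, so Lemma~\ref{lemma.distinct} remains true. The construction in Lemma~\ref{lemma.complete} can be used as soon as the conic has been found.

\section{The proof of the main theorem}

Lemma~\ref{lemma.distinct} will be used throughout to ensure that joins and intersections are defined.

\subsection{The first stage: a given conic}\label{section.conic}
Take the lines (\ref{four}). Their cross-hair points include
\begin{equation}\label{Q}
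\begin{aligned}
Q_1&=AB\cap EF=\ell_2\cap\ell_3, &\qquad Q_1'&=AF\cap BE\in\ell_1,\\
Q_2&=AC\cap DE=\ell_3\cap\ell_1, & Q_2'&=AD\cap CE\in\ell_2,\\
Q_3&=BC\cap DF=\ell_1\cap\ell_2, & Q_3'&=BD\cap CF\in\ell_3.
\end{aligned}
\end{equation}
By Lemma~\ref{lemma.resolve}, the tetrads $ABEF$, $ACDE$ and $BCDF$ are resolved. Their third diagonal points are $AE\cap BF$, $AE\cap CD$ and $BF\cap CD$. Joining these in pairs gives the chords $AE$, $BF$ and $CD$. (In \cite{AC}, the same chords are found by a transvectant identity.)

The fourth Pascal gives the point $Z=\ell_*\cap BF=AD\cap BF$, and hence the chord $AD=ZQ_2'$. Now
\[
\begin{aligned}
A&=AD\cap AE, &\qquad B&=AQ_1\cap BF, &\qquad C&=AQ_2\cap CD,\\
D&=AD\cap CD, & E&=DQ_2\cap AE, & F&=DQ_3\cap BF.
\end{aligned}
\]
Thus (\ref{four}) is adequate over every field. Outside characteristic $2$, each third diagonal point is the intersection of the polars of $Q_i$ and $Q_i'$. The whole construction then consists of joins, intersections and polars, so it needs only a ruler once the conic is drawn.

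The line $\ell_*$ was used only to find $Z$. Given a seventh point $G$, we may replace it by $\pascal{A}{B}{G}{F}{D}{E}$, which also has $Z$ as a cross-hair point. We recover $A,\dots,F$ as before, and then $G$ by Lemma~\ref{lemma.complete}. Hence four Pascals suffice for $n=7$ as well.

\subsection{The second stage: an unknown conic}\label{section.noconic}
Retain $\ell_1,\ell_2,\ell_3$, which give the points $Q_i$ without any use of the conic. Add the three lines
\[ m_1=\pascal{A}{E}{C}{D}{B}{F},\quad m_2=\pascal{D}{B}{C}{A}{E}{F},\quad m_3=\pascal{A}{B}{F}{D}{E}{C}. \]
They meet in pairs at
\[
\begin{aligned}
R_1&=AC\cap DF=m_2\cap m_3,\\
R_2&=BC\cap EF=m_3\cap m_1,\\
R_3&=AB\cap DE=m_1\cap m_2.
\end{aligned}
\]
A comparison with (\ref{Q}) shows that
\begin{equation}\label{sides}
\begin{aligned}
AB&=Q_1R_3, &\qquad AC&=Q_2R_1, &\qquad BC&=Q_3R_2,\\
EF&=Q_1R_2, & DE&=Q_2R_3, & DF&=Q_3R_1.
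\end{aligned}
\end{equation}
These are the sides of the triangles $ABC$ and $DEF$. Hence the six points are known, and so is the conic through them. This gives a strongly adequate set of six Pascals for $n=6$.

Now let $n=7$. Kirkman's theorem says that the three hexagons which share no side with a given hexagon have concurrent Pascals \cite{ConwayRyba, Salmon}. It amounts to a polynomial identity with integer coefficients, so it holds in every characteristic. For the hexagon $ADCFBE$, the three Pascals are
\[ Q_1R_1=\pascal{A}{E}{D}{F}{B}{C},\quad Q_2R_2=\pascal{C}{D}{F}{E}{A}{B},\quad Q_3R_3=\pascal{B}{F}{E}{D}{C}{A}. \]
Let $O$ be their common point. We have $O\ne Q_2$, since otherwise the Pascals $Q_1R_1$ and $\ell_3=Q_1Q_2$ would coincide.

Replace $m_3$ by $m_*=\pascal{A}{G}{F}{D}{E}{C}$, which still passes through $R_1$. We find in succession
\[ R_3=m_1\cap m_2,\quad R_1=m_2\cap m_*,\quad O=Q_1R_1\cap Q_3R_3,\quad R_2=OQ_2\cap m_1. \]
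Each of these is an intersection of two different Pascals. Now (\ref{sides}) gives $A,\dots,F$ and the conic, and Lemma~\ref{lemma.complete} applied to $m_*$ gives $G$. Hence six Pascals suffice for $n=7$.

Here both the figure and the six lines depend on twelve parameters. Therefore six general lines in the plane are the Pascals $\ell_1,\ell_2,\ell_3,m_1,m_2,m_*$ of exactly one ordered set of seven points lying on a conic.

\subsection{The third stage: any number of points}
Suppose that $n$ points and the conic are known, and that $U,V$ are two further points. By Lemma~\ref{lemma.complete}, the single Pascal $\pascal{A}{B}{C}{F}{U}{V}$ determines both of them. Starting from $n=6$ and $n=7$, induction gives adequate sets of size $\lfloor n/2\rfloor+1$ and strongly adequate sets of size $\lfloor n/2\rfloor+3$.

Conversely, $r$ lines generate a field of transcendence degree at most $2r$. A strongly adequate set of size $r$ must therefore have $2r\ge n+5$, that is, $r\ge\lfloor n/2\rfloor+3$. This proves part (2). An adequate set must have $2r\ge n$, and the next result excludes equality.

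\begin{Proposition}\label{prop.parity}\rm
Let $n=2r$, and let $X$ consist of $r$ Pascals. Then $[\EE:\EE_X]$ is either infinite or even.
\end{Proposition}

It will be proved in section~\ref{section.parity}. Part (1) follows.

\subsection{The fourth stage: arbitrary sets}\label{section.large}
From now on let $n=6$, except in section~\ref{section.parity}. We say that $X$ is \emph{Galois} if $\EE_X$ contains all symmetric functions of $a,\dots,f$. In that case, by Galois theory, $\EE_X$ is the fixed field of the group
\[ G_X=\{\,g\in\SG_6 : g \text{ fixes every Pascal in } X\,\}. \]

\begin{Lemma}\label{lemma.galois}\rm
The set $X$ is Galois in either of the following cases.
\begin{enumerate}
\item There are three chords covering the six points, whose three pairwise intersections are known.
\item Two different tetrads are resolved.
\end{enumerate}
\end{Lemma}

\proof Knowing the chord $AB$ amounts to knowing the polynomial $(T-a)(T-b)$. Hence $X$ is Galois as soon as three chords covering the six points are known. In case (1), they are the joins of the given intersections.

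In case (2), suppose first that the tetrads are $ABCD$ and $ABEF$. The chord $AB$ joins the known points $AB\cap CD$ and $AB\cap EF$. The known projectivity $\iota_{AC\cap BD}$ takes $\{a,b\}$ to $\{c,d\}$, so the chord $CD$ is known. Similarly $EF$ is known.

Otherwise we may take the tetrads to be $ABCD$ and $ABCE$. Each side of the triangle $ABC$ contains a diagonal point of each tetrad, so $A,B,C$ are known. The known involutions then give $D$ and $E$. Finally, any Pascal in $X$ gives $F$ by Lemma~\ref{lemma.complete}. \qed

\begin{Proposition}\label{prop.sixteen}\rm
Every set of at least sixteen Pascals is Galois.
\end{Proposition}

This will be deduced from the lemma in section~\ref{section.count}. It remains to find $G_X$.

The group $\SG_6$ acts transitively on the sixty hexagons, and the stabiliser $H$ of a hexagon is dihedral of order $12$. An element of a conjugacy class $\mathcal C$ fixes $60\,|\mathcal C\cap H|/|\mathcal C|$ Pascals. The nontrivial classes which meet $H$ are as follows.
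\[
\begin{array}{l|cccc}
\text{cycle type} & 6 & 3+3 & 2+2+1+1 & 2+2+2\\ \hline
|\mathcal C| & 120 & 40 & 45 & 15\\
|\mathcal C\cap H| & 2 & 2 & 3 & 4\\
\text{fixed Pascals} & 1 & 3 & 4 & 16
\end{array}
\]
If $|X|\ge5$, then every nontrivial element of $G_X$ has type $2+2+2$, and hence is odd. Therefore
\begin{equation}\label{small}
|G_X|\le 2\qquad\text{whenever } |X|\ge 5.
\end{equation}
In particular, the fifteen sets $\Omega_\sigma$ are distinct. If $|X|\ge16$, then either $G_X$ is trivial, or else $X=\Omega_\sigma$ and $G_X=\{1,\sigma\}$. This gives part (3), and completes the proof of the main theorem subject to Propositions~\ref{prop.parity} and~\ref{prop.sixteen}. \qed

\subsection{A hidden symmetry}\label{section.hidden}
Permutations are not the only obstruction to adequacy.

\begin{Proposition}\rm
Assume that the characteristic is not $2$ or $3$. Let $X$ consist of the six Pascals whose arrays have rows $\{A,B,C\}$ and $\{D,E,F\}$. Then $G_X$ is trivial, but $X$ is not adequate.
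\end{Proposition}

\proof The permutations of $A,B,C$ preserve $X$, so they normalise $G_X$. By (\ref{small}), they centralise it. No element of type $2+2+2$ commutes with all of them, so $G_X$ is trivial.

Next we recall the classical fact that a Pascal depends only on the projectivity $\mu$ which carries the top row $x_1,x_2,x_3$ to the bottom row. Since $\mu$ is general, we can choose coordinates over an extension field so that $\mu(x)=\kappa x$. The cross-hair points are then $[1,0,-\kappa x_ix_j]$. Hence the Pascal is the line $z_1=0$, which joins the fixed points of $\mu$.

Given an ordered triple on $\conic$, replace each point by its harmonic conjugate with respect to the other two. This operation commutes with projectivities. It sends $(0,1,\infty)$ to $(2,-1,\frac12)$, as does the involution $x\mapsto (x-2)/(2x-1)$. Hence the operation has order two.

Applying it to both $(A,B,C)$ and $(D,E,F)$ defines a nontrivial automorphism of $\EE$. This automorphism fixes each of the six projectivities between the two triples, and so it fixes $\EE_X$. \qed

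\medskip

There are ten such sets of six Pascals. It would be interesting to know whether, in characteristic zero, every inadequate set of at least four Pascals lies in one of them or in some $\Omega_\sigma$. We have proved this only for sets of at least sixteen. We also do not know whether any seventeen Pascals are strongly adequate.

\section{Parity and counting}

This section contains the two proofs which were postponed.

\subsection{Proof of Proposition~\ref{prop.parity}}\label{section.parity}
Suppose that $N=[\EE:\EE_X]$ is finite. Then the Pascals in $X$ define a dominant rational map
\[ \conic^{\,n}\dashrightarrow \big((\P^2)^*\big)^r \]
of degree $N$. Let $k'=k(u,v)$, where $u,v$ are new variables, and consider the conic
\[ \conic':\quad z_0^2+z_0z_1+u\,z_1^2=v\,z_2^2. \]
It is nonsingular in every characteristic. Indeed, since $4u-1\ne0$, the first two partial derivatives vanish together only at $[0,0,1]$, which is not on $\conic'$.

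Pascals are constructed by joins and intersections. Hence the same arrays define a rational map $(\conic')^n\dashrightarrow((\P^2)^*)^r$ over $k'$. Over an algebraic closure of $k'$, a change of coordinates takes $\conic'$ to $\conic$ and identifies the two maps. The degree is unaffected by extension of the base field. Thus the function field of $(\conic')^n$ has degree $N$ over the function field of the target, which is a purely transcendental extension
\[ \mathcal F=k(u,v,t_1,\dots,t_n). \]

We claim that $\conic'$ has no point over $\mathcal F$. Let $\mathcal F_0=k(u,t_1,\dots,t_n)$, and suppose that $z_0,z_1,z_2\in\mathcal F_0[v]$ satisfy the equation. The polynomial $T^2+T+u$ has no root in $\mathcal F_0$. Hence the left-hand side is nonzero and of even degree in $v$, unless $z_0=z_1=0$. The right-hand side has odd degree in $v$, unless $z_2=0$. So all the $z_i$ vanish, which proves the claim.

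On the other hand, the first projection gives a point of $\conic'$ over the function field of $(\conic')^n$. Therefore the curve $\conic'$ over $\mathcal F$ has a closed point whose degree divides $N$. Its canonical divisor has degree $-2$. If $N$ were odd, a combination of the two would be a divisor of degree $1$. By Riemann--Roch it would be equivalent to an effective divisor, that is, to an $\mathcal F$-rational point. This contradicts the claim, so $N$ is even. \qed

\subsection{Proof of Proposition~\ref{prop.sixteen}}\label{section.count}
Assume that $X$ is not Galois. We must show that $|X|\le15$.

Following Sylvester, a \emph{duad} is a pair of the six points, and a \emph{syntheme} is a partition of them into three duads. Each duad belongs to three synthemes. The columns of an array form a syntheme $\sigma$, and each syntheme comes from four Pascals. Let $\nu(\sigma)$ be the number of these which lie in $X$. For a duad $L$, let
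\[ N(L)=\sum_{\sigma\ni L}\nu(\sigma) \]
be the number of Pascals in $X$ having $L$ as a column. A syntheme has two duads disjoint from $L$ if it contains $L$, and exactly one otherwise. Hence
\begin{equation}\label{identity}
\sum_{L'\cap L=\emptyset}N(L')=|X|+N(L),
\end{equation}
where the sum has six terms.

For $\sigma\ni L$, let $P(L,\sigma)$ be the intersection of the two chords of $\sigma$ other than $L$. As $\sigma$ varies, these are the diagonal points of the tetrad complementary to $L$. If a Pascal has $L$ as a column, define its \emph{$L$-point} to be the cross-hair point of the other two columns. The following facts can be read off from the arrays.
\begin{enumerate}
\item[(a)] Of the four Pascals with syntheme $\sigma\ni L$, none has $L$-point $P(L,\sigma)$. Each of the other two diagonal points is the $L$-point of two of them.
\item[(b)] Two different Pascals with syntheme $\sigma$ differ by the reversal of a single column. They have the same $L$-point if $L$ is that column, and different $L$-points for the other two duads $L\in\sigma$.
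\end{enumerate}

Call $L$ \emph{good} if two Pascals in $X$ have the same $L$-point and a third has a different $L$-point. The complementary tetrad is then resolved, by Lemma~\ref{lemma.resolve}. By Lemma~\ref{lemma.galois}(2), \emph{there is at most one good duad}. It follows that
\[ \nu(\sigma)\le2\quad\text{for all }\sigma, \]
since otherwise (a) would make all three duads of $\sigma$ good.

Call $L$ \emph{full} if $N(L)\ge4$ and $L$ is not good. Two of the Pascals counted by $N(L)$ must then have the same $L$-point, and so all of them do. Write this known point as $P(L,\zeta)$. By (a), we have $N(L)=4$ and $\nu(\zeta)=0$, while $\nu=2$ on the other two synthemes containing $L$. A duad which is neither good nor full has $N\le3$. By (b), a syntheme with $\nu=2$ contains at most one full duad.

\medskip

{\bf Case 1: no duad is full.} If no duad is good, then $3|X|=\sum_LN(L)\le45$. If $L$ is good, then (\ref{identity}) gives $|X|\le18-N(L)\le15$.

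\medskip

{\bf Case 2: some duad is full.} Let $L$ be any full duad, and write $\zeta=\{L,L_1,L_2\}$ for the syntheme above. The duads disjoint from $L$ are $L_1$, $L_2$ and four others, which we call the \emph{neighbours} of $L$. A neighbour lies together with $L$ in a syntheme having $\nu=2$, so it is not full.

Since $\nu(\zeta)=0$, we have $N(L_i)\le4$. If $L_i$ is good, then $P(L_i,\zeta)$ is known. The same is true if $L_i$ is full, because $\zeta$ is then the only syntheme containing $L_i$ on which $\nu$ vanishes. Since $P(L,\zeta)$ is known, Lemma~\ref{lemma.galois}(1) shows that one of $L_1,L_2$ is neither good nor full. Hence
\[ N(L_1)+N(L_2)\le7. \]
If no neighbour of $L$ is good, then (\ref{identity}) gives $|X|\le 12+7-4=15$.

We may therefore assume that there is a good duad $M$, and that it is a neighbour of every full duad. Being a neighbour of $L$, it meets each of $L_1,L_2$ in one point. Thus $L_1$ and $L_2$ are neither good nor full, and (\ref{identity}) gives
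\[ |X|\le N(M)+15-4. \]
This is enough if $N(M)\le4$.

Finally, suppose that $N(M)\ge5$. Then each of the three synthemes $\sigma=\{M,M_1,M_2\}$ containing $M$ has $\nu(\sigma)=1$ or $2$. Neither of $M_1,M_2$ is good. If $\nu(\sigma)=1$, then neither is full; if $\nu(\sigma)=2$, then at most one is. In both cases,
\[ N(M_1)+N(M_2)\le5+\nu(\sigma). \]
Adding these three inequalities and applying (\ref{identity}) to $M$, we get $|X|+N(M)\le15+N(M)$. Hence $|X|\le 15$. \qed

\medskip

\centerline{---}

\begin{thebibliography}{99}

\bibitem{AC}
A.~Abdesselam and J.~Chipalkatti.
\newblock On the reconstruction problem for Pascal lines.
\newblock arXiv:1608.05056, 2016.

\bibitem{Bogomolny}
A.~Bogomolny.
\newblock Two triangles inscribed in a conic.
\newblock Web page at {\tt www.cut-the-knot.org}.

\bibitem{ChCoin}
J.~Chipalkatti.
\newblock On the coincidences of Pascal lines.
\newblock {\sl Forum Geometricorum}, vol.~16, pp.~1--21, 2016.

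\bibitem{ChDes}
J.~Chipalkatti.
\newblock Pascal's hexagram and Desargues configurations.

\bibitem{ChEnum}
J.~Chipalkatti.
\newblock On the enumerative geometry of Pascal's hexagram.
\newblock arXiv:2303.10319, 2023.

\bibitem{ConwayRyba}
J.~Conway and A.~Ryba.
\newblock The Pascal mysticum demystified.
\newblock {\sl Math.~Intelligencer}, vol.~34, no.~3, pp.~4--8, 2012.

\bibitem{Kollar}
J.~Koll\'ar.
\newblock Examples of vanishing Gromov--Witten--Welschinger invariants.
\newblock arXiv:1401.2387, 2014.

\bibitem{Pedoe}
D.~Pedoe.
\newblock How many Pascal lines has a sixpoint?
\newblock {\sl The Mathematical Gazette}, vol.~25, no.~264, pp.~110--111, 1941.

\bibitem{Salmon}
G.~Salmon.
\newblock \emph{A Treatise on Conic Sections.}
\newblock Reprint of the 6th ed.~by Chelsea Publishing Co., New York, 2005.

\bibitem{Springer}
T.~A.~Springer.
\newblock Sur les formes quadratiques d'indice z\'ero.
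\newblock {\sl C.~R.~Acad.~Sci.~Paris}, vol.~234, pp.~1517--1519, 1952.

\end{thebibliography}
\end{document}
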